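\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{noitemsep,label={\upshape(\roman*)}}

\newcommand{\ev}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1. }}

\title{Short proofs of takeover and fixation\\ in finite neutral genealogy models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a neutral population with prescribed litter sizes, Foxall and Labossi\`ere
proved that one lineage takes over exactly when the coalescent time scale
diverges, and that only one lineage survives when a truncated version of that
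scale diverges. We give short, self-contained proofs of both theorems by
tracing ancestors backward in time. Takeover follows by tracing two
individuals. Fixation follows by tracing a whole generation and applying one
first-moment inequality at each step. The latter argument works under a weaker
hypothesis than the original and gives an explicit exponential bound. We also
recover the zero-one law for identifying the base path of the lookdown.

\medskip\noindent\textbf{Keywords:} neutral model; lookdown representation;
coalescence; takeover; fixation.
\end{abstract}

\section{Introduction}

The subject of this article is the long-run ancestry of a finite population in
which the litter sizes of every generation are prescribed, and litters are
allotted to parents without favouring anyone. Foxall and Labossi\`ere
\cite{FL} asked how the litter sizes govern three properties:
\begin{enumerate}
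\item \emph{takeover}: each generation has a member whose descendants form a
fraction of the population that tends to $1$;
\item \emph{fixation}: each generation has only one member with infinitely
many descendants;
\item \emph{identifiability}: the labels of the lookdown representation of
Donnelly and Kurtz \cite{DK}, and in particular its lowest path, can be
recovered from the unlabelled genealogy.
\end{enumerate}
Their answers are expressed through the probability $s_n$ that two distinct
individuals picked from generation $n+1$ are siblings. Takeover is equivalent
to $\sum_n s_n=\infty$, and so is identifiability of the lowest path. Fixation
holds if the series still diverges when each litter is allowed to contribute
at most one pair of siblings.

\head{The original proofs}
In \cite{FL}, takeover is deduced from a coupling of the lookdown with a
forward model and from the size-biased ordering of families in the lookdown.
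Fixation is considerably harder. Its proof \cite[Section 8]{FL} follows the
lowest-ranked descendant of an individual forward in time, and treats small
and large increments of the time scale separately. It uses a comparison of
size-biased and uniform orderings, two nested hypergeometric bounds, the
Paley--Zygmund inequality, and lemmas on randomly thinned series and on
explosive recursions. The proofs below need none of these tools. From
\cite{FL} we keep two ingredients, random relabelling
(Lemma~\ref{lem:scr}) and the coalescence probability of a pair
(Lemma~\ref{lem:pair}), and we prove both here by condensed versions of the
arguments given there.

\head{Counting ancestors}
Tracing a pair of individuals backward is the classical way of computing the
decay of heterozygosity. For exchangeable populations of varying size,
Donnelly \cite{D} used a genealogical approach to characterize when the
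proportion of one type tends to $1$, and compared this with the actual
extinction of types. (What he calls fixation corresponds to takeover here.)
Our proof of fixation uses the function $(d-1)/(d+1)$ of the number $d$ of
ancestors. This device, and the constant $3$ that it produces, come from
Kingman's bounds on the time to a common ancestor in the Wright--Fisher model
and the coalescent \cite{K80,K82}; see M\"ohle \cite{M} for bounds on the
mean of that time in exchangeable models of constant size. Ancestral lineages
are also counted in work on scaling limits of trees with prescribed degrees
and heights \cite{BK} and of inhomogeneous Cannings trees \cite{LWZ}. Our main
observation is that, by counting neighbouring siblings, Kingman's function can
be made to work for arbitrary litter sizes and population sizes.

\head{Main results}
We prove the takeover theorem of \cite{FL} (Theorem~\ref{thm:take}), its
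fixation theorem in a stronger, quantitative form (Theorem~\ref{thm:fix}), and
its zero-one law for identifying the lowest path (Corollary~\ref{cor:id}). We
do not revisit the results of \cite{FL} on asynchronous models, higher ranks
or Galton--Watson trees. Beyond elementary probability, the only result that
we quote is L\'evy's upward theorem.

\subsection{Organization of the article}

Section~\ref{sec:prelim} sets up the models and states two lemmas about
relabelling. Section~\ref{sec:main} states the main results and the estimates
behind them. Sections~\ref{sec:pfneut}--\ref{sec:pfid} give the proofs, in the
same order.

\section{Preliminaries}\label{sec:prelim}

The definitions are those of \cite{FL}, written with parent maps in place of
edge sets.

\subsection{Graphs and models}

\head{Litter sizes}
For each $n\ge0$ fix a list $k_n=(k_n(1),\dots,k_n(X_n))$ of non-negative
integers with sum $X_{n+1}$. The questions above concern populations that do
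not die out, so $X_n\ge1$ for all $n$. Generation $n$ is the set
$V_n=\{(n,i):1\le i\le X_n\}$.

\head{Genealogies}
For a map $a:V_{n+1}\to V_n$, let $K(a)=(|a^{-1}(v)|)_{v\in V_n}$, and let
$\Xi(a)$ be the partition of $V_{n+1}$ into the non-empty sets $a^{-1}(v)$,
called \emph{litters}. Let $M_n$ be the set of maps for which $K(a)$ is a
rearrangement of $k_n$. A \emph{model based on $(k_n)$} is a random sequence
of maps $a_n\in M_n$, where $a_n(w)$ is the parent of $w$.

\head{Ancestors and frequency}
For $n\le m$, the map $a_{n,m}=a_n\circ\dots\circ a_{m-1}$ sends a member of
$V_m$ to its ancestor in $V_n$; it is the identity if $n=m$. The number of
ancestors of generation $m$ in generation $n$, and the \emph{frequency} of
$v\in V_n$ in generation $m$, are
\[
\ell_{n,m}=|a_{n,m}(V_m)|,\qquad x_m(v)=|a_{n,m}^{-1}(v)|/X_m .
\]

\subsection{Neutral models}\label{sec:neut}

A random vector or partition is \emph{exchangeable} if its law is invariant
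under permutations of the underlying set.

\begin{definition}
A model is \emph{forward neutral} if each $K(a_n)$ is exchangeable and
independent of $(a_j)_{j<n}$. It is \emph{backward neutral} if each $\Xi(a_n)$
is exchangeable and independent of $(a_j)_{j>n}$. It is \emph{neutral} if it
has either property.
\end{definition}

\head{Ordered lookdown}
Independently for each $n$, choose uniformly a partition of $V_{n+1}$ whose
block sizes are the non-zero entries of $k_n$. List the blocks in order of
their least elements and make $(n,i)$ the parent of the $i$th block. We use
only two features of this model: it is backward neutral, and the vertices
$u_n=(n,1)$ satisfy $a_n(u_{n+1})=u_n$. The sequence $(u_n)$ is the
\emph{base path}.

\head{Scrambling}
Let $\sigma_n$ be a uniform permutation of $V_n$, independently for each $n$
and independently of the model. The \emph{scrambled model} is the same
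genealogy with $v\in V_n$ renamed $\sigma_n(v)$. Its parent maps are
\[
b_n=\sigma_n\circ a_n\circ\sigma_{n+1}^{-1}.
\]
Write $b_{n,m}$ and $x'_m$ for its ancestor maps and frequencies, so that
$x_m(v)=x'_m(\sigma_n(v))$ for $v\in V_n$. For $m\le\infty$ let $\F_m$ be the
$\sigma$-algebra generated by $(b_j)_{j<m}$.

\begin{lemma}[Scrambling]\label{lem:scr}
For a neutral model, the maps $b_n$ are independent and $b_n$ is uniform on
$M_n$. For a backward neutral model, moreover, $\sigma_m$ is independent of
$\F_m$ for each $m$.
\end{lemma}

So, up to relabelling, all neutral models based on $(k_n)$ have the same law.

\begin{lemma}[Frequency]\label{lem:freq}
In a neutral model the limits $x(v)=\lim_m x_m(v)$ and $x'(v)=\lim_m x'_m(v)$
exist almost surely for every $v$. For the ordered lookdown and $w\in V_n$,
\begin{equation}\label{eq:post}
x'(w)=\pr(\sigma_n(u_n)=w\mid\F_\infty).
\end{equation}
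\end{lemma}

Both lemmas are proved in Section~\ref{sec:pfneut}.

\subsection{Identification probability}

An observer sees the scrambled lookdown and guesses the new name of $u_n$, or
the new names along the whole base path. The best possible probabilities of
success are
\begin{align*}
\rho(u_n)&=\ev\Big[\max_{w\in V_n}\pr(\sigma_n(u_n)=w\mid\F_\infty)\Big],\\
\rho((u_n)_{n\ge0})&=\ev\Big[\sup_{(w_n)}
\pr(\sigma_n(u_n)=w_n\text{ for all }n\mid\F_\infty)\Big],
\end{align*}
where the second line uses a regular conditional distribution.

\subsection{Coalescent time scale}

If $X_{n+1}\ge2$, let
\[
s_n^o=\frac{\#\{i:k_n(i)\ge2\}}{\binom{X_{n+1}}2},\qquad
r_n=\frac{\sum_i(k_n(i)-1)_+}{\binom{X_{n+1}}2},\qquad
s_n=\frac{\sum_i\binom{k_n(i)}2}{\binom{X_{n+1}}2}.
\]
If $X_{n+1}=1$, set all three equal to $1$. Comparing the numerators term by
term,
\begin{equation}\label{eq:order}
0\le s_n^o\le r_n\le s_n\le1 .
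\end{equation}
For $n\le\infty$, the \emph{coalescent time scale} of \cite{FL} is
$t_n=\sum_{j<n}s_j$, and the \emph{truncated} time scale is
$t_n^o=\sum_{j<n}s_j^o$. The intermediate quantity $r_n$ arises in our proof
of fixation.

\section{Main results}\label{sec:main}

\subsection{Takeover}

Takeover is the event that there are $v_n\in V_n$ with $a_n(v_{n+1})=v_n$ and
$x(v_n)=1$ for all $n$. The following is the theorem of
\cite[Section 3.1]{FL}, where (ii) is stated with convergence in probability.

\begin{theorem}[Takeover]\label{thm:take}
Consider the ordered lookdown based on $(k_n)$.
\begin{enumerate}
\item If $t_\infty=\infty$, then almost surely $x(u_n)=1$ for all $n$.
\item If $t_\infty<\infty$ and $k_n\ne(1,\dots,1)$ infinitely often, then
$\max_{v\in V_n}x(v)\to0$ almost surely.
\end{enumerate}
\end{theorem}

The case where $k_n=(1,\dots,1)$ eventually is also set aside in
\cite[Section 3.1]{FL}, and it has to be. The population size is then
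eventually a constant $N$, and $x(v)=1/N$ in all late generations.

The theorem follows from the next formula. Part (i) uses pairs that contain
the base vertex $u_m$, and part (ii) uses all pairs.

\begin{lemma}\label{lem:pair}
In a backward neutral model, for $n<m$ and distinct $v,w\in V_m$,
\[
\pr\big(a_{n,m}(v)\ne a_{n,m}(w)\big)=q_{n,m}:=\prod_{j=n}^{m-1}(1-s_j).
\]
\end{lemma}

Note that $1-(t_m-t_n)\le q_{n,m}\le e^{-(t_m-t_n)}$.

\subsection{Fixation}

Fixation is the event that no generation contains two vertices with infinitely
many descendants. The theorem of \cite[Section 3.2]{FL} is the final assertion
of the following result.

\begin{theorem}[Fixation]\label{thm:fix}
In a neutral model based on $(k_n)$, for all $n<m$,
\begin{equation}\label{eq:fix}
\prod_{j=n}^{m-1}(1-s_j)\ \le\ \pr(\ell_{n,m}\ge2)\ \le\
3\prod_{j=n}^{m-1}(1-r_j).
\end{equation}
Fixation occurs almost surely if $\sum_n r_n=\infty$, and in particular if
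$t_\infty^o=\infty$.
\end{theorem}

The condition $\sum_n r_n=\infty$ is strictly weaker than
$t^o_\infty=\infty$. For example, if $X_n=n+2$ and generation $n$ has a single
multi-child litter, of size about $n/2$, then $s_n^o\sim2/n^2$ while
$r_n\sim1/n$.

The idea of the proof is that $d$ lineages, traced back one generation, lose
at least $r_n\binom d2$ of their number on average. Kingman's function
\[
h(d)=\frac{d-1}{d+1}
\]
turns this quadratic loss into a contraction by a factor that does not depend
on $d$.

\begin{lemma}\label{lem:step}
Suppose that $\Xi(a_n)$ is exchangeable. For every fixed non-empty set
$A\subset V_{n+1}$,
\[
\ev\big[h(|a_n(A)|)\big]\le(1-r_n)\,h(|A|).
\]
\end{lemma}

When $r_n$ and $s_n$ are comparable, the two sides of \eqref{eq:fix} give an
exact criterion.

\begin{corollary}\label{cor:fix}
Consider a neutral model with $s_n\le Cr_n$ for some $C$ and all $n$. Fixation
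has probability $1$ if $t_\infty=\infty$, and probability $0$ otherwise.
\end{corollary}

This contains the corollary in \cite[Section 3.2]{FL}, whose hypothesis
(multi-child litters have bounded mean square size) implies $s_n\le Cs_n^o$.

\subsection{Identifiability}

By \eqref{eq:post}, the observer's best guess for $u_n$ is a vertex of largest
limiting frequency. This gives the following results of
\cite[Section 3.3]{FL}.

\begin{corollary}\label{cor:id}
For the ordered lookdown, $\rho(u_n)=\ev[\max_{v\in V_n}x(v)]$. Moreover,
$\rho((u_n)_{n\ge0})$ equals $1$ in case \textup{(i)} of
Theorem~\ref{thm:take} and $0$ in case \textup{(ii)}.
\end{corollary}

\section{Proofs of results from Section \ref{sec:neut}}\label{sec:pfneut}

\begin{proof}[Proof of Lemma~\ref{lem:scr}]
By symmetry, all values of $\Xi$ on $M_n$ are taken by equally many maps, and
the same holds for $K$. Two maps have the same $\Xi$ exactly when they differ
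by a permutation of $V_n$, and the same $K$ exactly when they differ by a
permutation of $V_{n+1}$.

In the backward case, condition on $(a_j,\sigma_j)_{j>n}$. Then
$\Xi(b_n)=\sigma_{n+1}(\Xi(a_n))$ is uniform over its possible values. If we
also condition on $a_n$, the permutation $\sigma_n$ is still uniform, so $b_n$
is uniform among the maps with that value of $\Xi$. Hence $b_n$ is uniform on
$M_n$ and independent of $(a_j,\sigma_j)_{j>n}$, which determines
$(b_j,\sigma_j)_{j>n}$. Each term of the list $b_0,\dots,b_{m-1},\sigma_m$ is
therefore independent of the collection of later terms, so the terms are
independent.

In the forward case, condition on $(a_j)_{j<n}$ and $(\sigma_j)_{j\le n}$,
which determine $(b_j)_{j<n}$. Then $K(b_n)=K(a_n)\circ\sigma_n^{-1}$ is
uniform over its possible values. If we also condition on $a_n$, the
permutation $\sigma_{n+1}$ is still uniform, so $b_n$ is uniform among the
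maps with that value of $K$. Hence $b_n$ is uniform on $M_n$ and independent
of $(b_j)_{j<n}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:freq}]
In the lookdown, $\sigma_n(u_n)=b_{n,m}(\sigma_m(u_m))$ for $m\ge n$. The map
$b_{n,m}$ is $\F_m$-measurable, and by Lemma~\ref{lem:scr}, $\sigma_m(u_m)$ is
uniform on $V_m$ and independent of $\F_m$. Thus
\[
\pr(\sigma_n(u_n)=w\mid\F_m)=|b_{n,m}^{-1}(w)|/X_m=x'_m(w).
\]
L\'evy's upward theorem \cite[Theorem 14.2]{W} says that
$\pr(B\mid\F_m)\to\pr(B\mid\F_\infty)$ almost surely for every event $B$. So
$x'(w)$ exists and satisfies \eqref{eq:post}. All neutral models have the same
scrambled law, and $x_m(v)=x'_m(\sigma_n(v))$, so the limits exist in all of
them.
\end{proof}

\section{Takeover}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Let $n\le j<m$. The ancestors of $v$ and $w$ in $V_{j+1}$ are determined by
$(a_i)_{i>j}$, so they are independent of the exchangeable partition
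$\Xi(a_j)$. Given that they are distinct, they therefore have distinct parents
with probability $1-s_j$. Multiply over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:take}]
(i) A vertex of $V_m$ descends from $u_n$ exactly when it has the same
ancestor in $V_n$ as $u_m$. By Lemma~\ref{lem:pair},
$\ev[1-x_m(u_n)]\le q_{n,m}$, which tends to $0$ as $m\to\infty$. Hence
$x(u_n)=1$ almost surely.

(ii) The sum $\sum_{v\in V_n}x_m(v)^2$ is the proportion of pairs in
$V_m\times V_m$ that have a common ancestor in $V_n$, and a proportion $1/X_m$
of all pairs lie on the diagonal. By the Cauchy--Schwarz inequality and
Lemma~\ref{lem:pair},
\begin{equation}\label{eq:sq}
\frac1{X_n}\le\ev\Big[\sum_{v\in V_n}x_m(v)^2\Big]
\le\frac1{X_m}+1-q_{n,m}\le\frac1{X_m}+t_m-t_n .
\end{equation}
Thus the bounded sequence $1/X_n+t_n$ is non-decreasing, and so $1/X_n$
converges. If its limit were positive, $X_n$ would eventually equal a constant
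$N$. From then on every $k_n\ne(1,\dots,1)$ would have an entry at least $2$,
giving $s_n\ge1/N^2$ infinitely often, which contradicts $t_\infty<\infty$.
So $1/X_m\to0$, and letting $m\to\infty$ in \eqref{eq:sq} gives
\[
\ev\Big[\max_{v\in V_n}x(v)^2\Big]\le t_\infty-t_n\longrightarrow0
\qquad(n\to\infty).
\]
The limiting frequency of a vertex is at most that of its parent. The maximum
is therefore non-increasing in $n$, and it tends to $0$ almost surely.
\end{proof}

\section{Fixation}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $d=|A|$, and let $D=|a_n(A)|$ be the number of litters that meet $A$. If
$d=1$ both sides vanish, so let $d\ge2$. By exchangeability, the law of $D$ is
unchanged if we fix the litters and take $A$ to be a uniform $d$-element
subset of $V_{n+1}$.

Arrange each litter in a row, and call a pair of neighbours in a row a
\emph{link}. There are $\sum_i(k_n(i)-1)_+=r_n\binom{X_{n+1}}2$ links, and
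each is contained in $A$ with probability $\binom d2/\binom{X_{n+1}}2$. A
litter that meets $A$ in $c\ge1$ points has at most $c-1$ links contained in
$A$, and these numbers $c-1$ add up to $d-D$. Therefore
\[
\ev[d-D]\ge r_n\binom d2 .
\]
Since either $D=d$ or $D+1\le d$,
\[
h(d)-h(D)=\frac{2(d-D)}{(d+1)(D+1)}\ge\frac{2(d-D)}{(d+1)d}.
\]
Taking expectations gives $h(d)-\ev[h(D)]\ge r_n(d-1)/(d+1)=r_nh(d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
Scrambling does not change $\ell_{n,m}$, so by Lemma~\ref{lem:scr} we may
assume that the model is backward neutral. For $n\le j<m$, the set
$A=a_{j+1,m}(V_m)$ is determined by $(a_i)_{i>j}$ and hence is independent of
$\Xi(a_j)$. It has $\ell_{j+1,m}$ elements and meets $\ell_{j,m}$ litters.
Conditioning on $A$ and applying Lemma~\ref{lem:step},
\[
\ev[h(\ell_{j,m})]\le(1-r_j)\,\ev[h(\ell_{j+1,m})].
\]
Since $0\le h\le1$, and $h(d)\ge1/3$ for $d\ge2$, iteration yields
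\[
\pr(\ell_{n,m}\ge2)\le3\,\ev[h(\ell_{n,m})]\le3\prod_{j=n}^{m-1}(1-r_j).
\]
The lower bound in \eqref{eq:fix} follows from Lemma~\ref{lem:pair} if
$X_m\ge2$, and from $s_{m-1}=1$ if $X_m=1$.

If two members of $V_n$ have infinitely many descendants, then
$\ell_{n,m}\ge2$ for all $m>n$. When $\sum_j r_j=\infty$, the upper bound
shows that this has probability $0$ for each $n$, so fixation occurs almost
surely. By \eqref{eq:order}, $t_\infty^o=\infty$ implies
$\sum_j r_j=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fix}]
If $t_\infty=\infty$ then $\sum_n r_n=\infty$ and Theorem~\ref{thm:fix}
applies. Suppose $t_\infty<\infty$ and fix $n$. On the event of fixation,
$\ell_{n,m}=1$ for all large $m$. By the lower bound in \eqref{eq:fix}, this
has probability at most $\lim_m(1-q_{n,m})\le t_\infty-t_n$. Now let
$n\to\infty$.
\end{proof}

\section{Identifiability}\label{sec:pfid}

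\begin{proof}[Proof of Corollary~\ref{cor:id}]
The formula for $\rho(u_n)$ follows from \eqref{eq:post}, because $x'$ and $x$
have the same maximum on $V_n$. In case (i), $\sigma_n(u_n)$ is almost surely
the unique $w\in V_n$ with $x'(w)=1$. The sequence $(\sigma_n(u_n))_{n\ge0}$
is then almost surely a function of the scrambled model, so
$\rho((u_n)_{n\ge0})=1$. In case (ii), for every $m$,
\[
\rho((u_n)_{n\ge0})\le\rho(u_m)=\ev\Big[\max_{v\in V_m}x(v)\Big],
\]
and the right side tends to $0$ by Theorem~\ref{thm:take} and bounded
convergence.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BK} A.~Blanc-Renaudie and E.~Kammerer.
Scaling limit of trees with vertices of fixed degrees and heights.
arXiv:2409.12897.

\bibitem{D} P.~Donnelly.
A genealogical approach to variable-population-size models in population
genetics. \emph{J. Appl. Probab.} \textbf{23} (1986), 283--296.

\bibitem{DK} P.~Donnelly and T.~G. Kurtz.
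Particle representations for measure-valued population models.
\emph{Ann. Probab.} \textbf{27} (1999), 166--205.

\bibitem{FL} E.~Foxall and J.~Labossi\`ere.
Takeover, fixation and identifiability in finite neutral genealogy models.
arXiv:2104.00193.

\bibitem{K80} J.~F.~C. Kingman.
\emph{Mathematics of Genetic Diversity}. SIAM, Philadelphia, 1980.

\bibitem{K82} J.~F.~C. Kingman.
On the genealogy of large populations.
\emph{J. Appl. Probab.} \textbf{19A} (1982), 27--43.

\bibitem{LWZ} X.~Li, C.~Wang and Y.~Zheng.
From Cannings model to Brownian motion conditioned on local time profile.
arXiv:2511.09517.

\bibitem{M} M.~M\"ohle.
The time back to the most recent common ancestor in exchangeable population
models. \emph{Adv. Appl. Probab.} \textbf{36} (2004), 78--97.

\bibitem{W} D.~Williams.
\emph{Probability with Martingales}. Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
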